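# Einstein nilradicals of type (2,q) by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Nikolayevsky's classification of two-step Einstein nilradicals with two-dimensional derived algebra. The nilsoliton equation forces the squares of the two structure operators to commute. Consequently every solution splits orthogonally into weighted paths and a piece with a diagonalizable pencil, and the classification can be read off from this splitting. No geometric invariant theory or pre-Einstein derivation is needed.

## 1. Introduction

A nilpotent Lie algebra is an *Einstein nilradical* if it is the nilradical of an Einstein metric solvable Lie algebra. A real two-step nilpotent Lie algebra $\mathfrak n$ has *type* $(2,q)$ if $\dim[\mathfrak n,\mathfrak n]=2$ and $\dim\mathfrak n=q+2$. Its bracket is given by two linearly independent skew-symmetric $q\times q$ matrices, that is, by a pencil $xJ_1+yJ_2$.

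The elementary divisors of such a pencil come in equal pairs. Keeping one from each pair gives the *reduced* elementary divisors. After a linear change of $x,y$ they are
$$(x+a_iy)^{l_i}\quad(1\le i\le u),\qquad \big((x+\mu_jy)^2+(\nu_jy)^2\big)^{n_j},\ \ \nu_j\neq0\quad(1\le j\le w).$$
Let $k_1,\dots,k_v$ be the minimal indices. We allow $k_j=0$. Such indices correspond to abelian direct factors and do not affect the conditions below.

The pencil is *subsingular* if $w=0$ and the $a_i$ take at most two values, and *generic* otherwise. In the subsingular case, label the divisors so that $a_1=\dots=a_{u'}\ne a_{u'+1}=\dots=a_u$, where $u=u'+u''$ and $u',u''\ge0$, and so that
$$\big(\max_{i\le u'}l_i,\ u'\big)\ \ge\ \big(\max_{i>u'}l_i,\ u''\big)\tag{1}$$
lexicographically, with $\max\emptyset=0$. Put
$$S_1=\sum_{i\le u'}l_i-u'',\qquad S_2=1+\sum_{i\le u'}\frac{2l_i^3+l_i}{6}+\sum_{j\le v}\frac{k_j(k_j+1)(2k_j+1)}{6}.$$

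**Theorem** (Nikolayevsky [N1, Theorem 1]).

**(A)** *In the generic case, $\mathfrak n$ is an Einstein nilradical if and only if*

- (i) *all $l_i$ and all $n_j$ equal $1$, and*
- (ii) *$\#\{i:a_i=a\}<\frac12u+w$ for every $a\in\mathbb R$.*

**(B)** *In the subsingular case, $\mathfrak n$ is an Einstein nilradical if and only if $l_i=1$ for all $i>u'$ and one of the following holds:*

- (a) *$S_1=0$, and $l_i=1$ for all $i\le u'$;*
- (b) *$S_1>0$, and the numbers $2k_j^2$ $(j\le v)$ and $\lfloor\frac12(l_i^2+1)\rfloor$ $(i\le u')$ are all less than $2S_2/S_1$.*

### Previous proofs

The only earlier proof of the full theorem that I know is the original one. It treats three families of canonical forms by different methods, each resting on general theorems from [N2].

1. For the first family, it computes a maximal torus of derivations and the pre-Einstein derivation. It proves non-existence by two degenerations and a closed-orbit criterion from real geometric invariant theory, and existence by geodesic convexity.
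2. For the second, it uses the criterion for algebras with a nice basis.
3. For the third, it uses the theorem that being an Einstein nilradical depends only on the complexification.

A further cited result removes abelian factors. Lauret and Oscari [LO] gave an alternative proof for nonsingular algebras, which is the special case $u=v=0$.

### What is new

We prove the whole theorem without any of these tools. The new step is Lemma 1, which splits an arbitrary solution of the nilsoliton equation into orthogonal blocks by a short eigenvector argument. All the non-existence statements then follow from a three-term recurrence and trace identities. The same recurrence supplies the metrics in (B) and the singular blocks in (A). Abelian factors and the third family need no separate treatment.

Some ingredients have precedents. The construction in Lemma 1 is a form of Golub–Kahan bidiagonalization [GK]. The equations of Section 2 are known; see for instance [SM, Corollary 3.3]. For nonsingular algebras, the first two assertions of Lemma 2 are contained in [LO, Theorem 1.1]. The weights in Lemma 3 appear in [N1], in another parametrization, as the solution of Payne's linear system [P]. The function $F$ in Section 6 is that of [N1] in half-plane coordinates, and it also occurs in the reduction theory of binary forms [SC].

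### What is assumed

Besides the standard formula for the Ricci operator, we use two facts. Both only translate the statement into linear algebra, and both are also the starting point of [N1].

**(L)** A nonabelian nilpotent Lie algebra is an Einstein nilradical if and only if it has a *nilsoliton* inner product, that is, one with $\operatorname{Ric}\in\mathbb R\,\mathrm{id}+\operatorname{Der}(\mathfrak n)$. This is [L1, Theorem 3.7], together with [H, L2].

**(K)** Two real skew-symmetric pencils are congruent if and only if they have the same elementary divisors and minimal indices [LR, Theorem 5.1]; see also [BDV, Proposition 3.7]. The invariants of a direct sum are those of the summands taken together. A linear change of $x,y$ acts on the elementary divisors by substitution and preserves the minimal indices. Thus two pencils define isomorphic Lie algebras exactly when their invariants agree after such a change.

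## 2. The equations

Give $\mathfrak n$ an inner product. Let $V=[\mathfrak n,\mathfrak n]^\perp$, and let $Z_1,Z_2$ be an orthonormal basis of $[\mathfrak n,\mathfrak n]$. Then
$$[X,Y]=\langle AX,Y\rangle Z_1+\langle BX,Y\rangle Z_2\qquad(X,Y\in V)$$
for skew-symmetric operators $A,B$ on $V$. Write
$$P=-A^2-B^2,\qquad A\cdot B=\tfrac12\operatorname{tr}(A^tB),\qquad |A|^2=A\cdot A.$$
We identify scalars with multiples of the identity. Choose $Z_1,Z_2$ to diagonalize the Gram matrix of $A,B$, so that $A\cdot B=0$ and $|A|\ge|B|$.

In an orthonormal basis $(E_i)$, the Ricci operator of a nilpotent metric Lie algebra is given by
$$\langle\operatorname{Ric}X,X\rangle=\tfrac14\sum_{i,j}\langle[E_i,E_j],X\rangle^2-\tfrac12\sum_i\|[X,E_i]\|^2 .$$
Hence $2\operatorname{Ric}=(-P)\oplus\operatorname{diag}(|A|^2,|B|^2)$. So $2\operatorname{Ric}+c$ is a derivation if and only if
$$PA+AP=\alpha A,\qquad PB+BP=\beta B,\qquad\text{where }\ \alpha=c-|A|^2,\ \ \beta=c-|B|^2.$$
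These equations imply $\alpha|A|^2=\operatorname{tr}(PA^tA)\ge\operatorname{tr}\big((A^tA)^2\big)>0$, so $0<\alpha\le\beta$. By rescaling the inner product we can arrange that $\alpha+\beta=8$.

Therefore, by (L), *$\mathfrak n$ is an Einstein nilradical if and only if it can be defined by a pair $A,B$ which satisfies, for some $\varepsilon\ge0$,*
$$PA+AP=(4-2\varepsilon)A,\qquad PB+BP=(4+2\varepsilon)B,\tag{2}$$
$$A\cdot B=0,\qquad |A|^2-|B|^2=4\varepsilon.\tag{3}$$

Equation (2) holds on an orthogonal direct sum exactly when it holds on each summand. The left-hand sides of (3) are additive over the summands.

## 3. Splitting a solution

A *path* with $N\ge1$ vertices is a Euclidean space with an orthonormal basis $e_1,\dots,e_N$ and operators $A,B$ of the following form. For $1\le t<N$, the edge $t$ joins $e_t$ to $e_{t+1}$. It has a weight $\omega_t>0$ and a label $C_t\in\{A,B\}$, and the labels alternate. The operators act by
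$$C_te_t=\sqrt{\omega_t}\,e_{t+1},\qquad C_te_{t+1}=-\sqrt{\omega_t}\,e_t,\tag{4}$$
and all their other matrix entries are zero.

**Lemma 1.** *If skew-symmetric operators $A,B$ on $V$ satisfy (2), then $V$ is an orthogonal direct sum of paths and of an invariant subspace $W$ on which $A$ and $B$ are both invertible.*

*Proof.* By (2), $A$ maps $\ker(P-\lambda)$ into $\ker\big(P-(4-2\varepsilon-\lambda)\big)$, and similarly for $B$. Call a vector *good* if it is an eigenvector of two of the operators $A^2,B^2,P$. It is then an eigenvector of all three, since their sum is zero. If $e$ is good, then $Ae$ is zero or an eigenvector of both $A^2$ and $P$. So $Ae$ is zero or good, and likewise $Be$.

If $A$ and $B$ are invertible, take $W=V$. Otherwise suppose that $\ker B\ne0$; the case $\ker A\neq0$ is symmetric. By (2), $\ker B$ is invariant under the symmetric operator $P$, so it contains a good unit vector $e_1$. Put $C_t=A$ for odd $t$ and $C_t=B$ for even $t$.

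Suppose that $e_1,\dots,e_t$ are good and orthonormal, and that (4) holds for the edges $1,\dots,t-1$. Then $C_t$ preserves the span of $e_1,\dots,e_{t-1}$. Indeed, it pairs $e_{t-1}$ with $e_{t-2}$, then $e_{t-3}$ with $e_{t-4}$, and so on, and it kills $e_1$ if $e_1$ is left over. Since $C_t$ is skew-symmetric, $C_te_t$ is therefore orthogonal to $e_1,\dots,e_t$.

If $C_te_t\ne0$, write it as $\sqrt{\omega_t}\,e_{t+1}$ with $e_{t+1}$ a good unit vector. As $e_t$ is an eigenvector of $C_t^2$, we have $C_t^2e_t=-\omega_te_t$. This gives (4) for the edge $t$.

The process must stop with $C_Ne_N=0$ for some $N$. Then $e_1,\dots,e_N$ span an invariant subspace, which is a path. Its orthogonal complement is also invariant, and we conclude by induction on $\dim V$. ∎

**Lemma 2.** *If $W\ne0$, then $\varepsilon=0$ and $P=2$ on $W$. Moreover, the pencil $xA+yB$ on $W$ has no minimal indices, and its elementary divisors have exponent $1$ and differ from $x$ and $y$.*

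*Proof.* Work on $W$. By (2),
$$A^{-1}PA+P=4-2\varepsilon,\qquad B^{-1}PB+P=4+2\varepsilon.$$
Taking traces shows that $\varepsilon=0$ and that $Q=P-2$ has trace zero. Now (2) says that $Q$ anticommutes with $A$ and $B$. Hence $\operatorname{tr}(QA^2)=-\operatorname{tr}(AQA)=-\operatorname{tr}(QA^2)$, so this trace vanishes, and so does $\operatorname{tr}(QB^2)$. Thus $\operatorname{tr}Q^2=\operatorname{tr}(QP)-2\operatorname{tr}Q=0$. Since $Q$ is symmetric, $Q=0$.

It follows from $A^2+B^2=-2$ that $A^2$ and $B^2$ commute with both $A$ and $B$. So $M=A^{-1}B$ satisfies $MM^t=A^{-2}B^2=M^tM$. Thus $M$ is normal, hence diagonalizable over $\mathbb C$, and it is invertible. The last assertion follows, because $xA+yB=A(x+yM)$. ∎

## 4. Paths

There are three shapes of path.

- An *$A$-path* has $N=2l$ vertices, and its end edges are labelled $A$.
- A *$B$-path* has $N=2l$ vertices, and its end edges are labelled $B$.
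- An *odd path* has $N=2k+1$ vertices. Reversing the basis and changing signs if necessary, we assume that $C_t=A$ for odd $t$.

If the odd vertices are listed first, the pencil of a path has the form $\left(\begin{smallmatrix}0&R\\-R^t&0\end{smallmatrix}\right)$. After rescaling $e_2,e_3,\dots$ in turn, $R$ has $x$ on the diagonal, $y$ just below it, and zeros elsewhere. For a $B$-path, $x$ and $y$ are exchanged. The size of $R$ is $l\times l$ or $(k+1)\times k$.

These are Kronecker's canonical blocks. So each path has a single invariant: the reduced elementary divisor $x^l$, the reduced elementary divisor $y^l$, or the minimal index $k$, respectively.

**Lemma 3.** *Let $\varepsilon\ge0$. A path of given shape and size admits positive weights satisfying (2) if and only if:*

- *for an $A$-path: $\varepsilon\big(2\lfloor\frac12(l^2+1)\rfloor-1\big)<2$, and either $l=1$ or $\varepsilon>0$;*
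- *for a $B$-path: $l=1$;*
- *for an odd path: $\varepsilon(4k^2-1)<2$.*

*With these weights, and with $\tau=1,-1,0$ in the three cases respectively,*
$$A\cdot B=0,\qquad |A|^2-|B|^2=\tau N-\varepsilon\,\frac{N^3-N}{6}.\tag{5}$$

*Proof.* Put $\omega_0=\omega_N=0$. Let $\sigma_t=1$ if $C_t=A$ and $\sigma_t=-1$ if $C_t=B$. Since $Pe_t=(\omega_{t-1}+\omega_t)e_t$, equation (2) becomes
$$\omega_{t-1}+2\omega_t+\omega_{t+1}=4-2\varepsilon\sigma_t\qquad(0<t<N).$$
There is at most one solution: if $\delta_t$ is the difference of two solutions, then $(-1)^t\delta_t$ is affine in $t$ and vanishes at $0$ and $N$.

For $\varepsilon=0$ the solution is $\omega^0_t=1-(-1)^t$ if $N$ is even, and $\omega_t^0=1-(-1)^t(1-2t/N)$ if $N$ is odd. The function $t(N-t)$ vanishes at both ends and has second difference $-2$. So for general $\varepsilon$ the solution is
$$\omega_t=\omega^0_t-\varepsilon\sigma_t\,t(N-t).$$
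Explicitly:

| | $\omega_t$ for odd $t$ | $\omega_t$ for even $t$ |
|---|---|---|
| $A$-path | $2-\varepsilon t(N-t)$ | $\varepsilon t(N-t)$ |
| $B$-path | $2+\varepsilon t(N-t)$ | $-\varepsilon t(N-t)$ |
| odd path | $(N-t)(2/N-\varepsilon t)$ | $t\,(2/N+\varepsilon(N-t))$ |

If $N=2l$, an edge with even $t$ exists exactly when $l>1$. The maximum of $t(N-t)=l^2-(l-t)^2$ over odd $t$ is $l^2$ for odd $l$ and $l^2-1$ for even $l$; in both cases it equals $2\lfloor\frac12(l^2+1)\rfloor-1$. This gives the first two criteria.

If $N=2k+1\ge3$, the last odd edge is $t=N-2$, and $N(N-2)=4k^2-1$. This gives the third criterion, which holds trivially for $k=0$.

Finally, $A\cdot B=0$ because $A$ and $B$ have no nonzero entry in the same position. Also
$$|A|^2-|B|^2=\sum_t\sigma_t\omega_t=\sum_t\sigma_t\omega_t^0-\varepsilon\sum_t t(N-t),$$
and $\sum_t t(N-t)=(N^3-N)/6$. For even $N$ we have $\sum_t\sigma_t\omega^0_t=\tau N$. For odd $N$ this sum is zero, because $t\mapsto N-t$ preserves $\omega_t^0$ and reverses $\sigma_t$. ∎

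**Adding up paths.** Consider an orthogonal sum of paths satisfying (2), made up of $A$-paths with $2l_1,\dots,2l_{u'}$ vertices, $u''$ $B$-paths with two vertices each, and odd paths with $2k_1+1,\dots,2k_v+1$ vertices. Then $\sum\tau N=2S_1$. For the three shapes, $(N^3-N)/6$ equals
$$\tfrac46(2l^3+l)-l,\qquad 1,\qquad \tfrac46k(k+1)(2k+1),$$
respectively. Hence $4+\sum(N^3-N)/6=4S_2-S_1$, and this number is positive. By (5), equation (3) for the sum is equivalent to
$$\varepsilon=\frac{2S_1}{4S_2-S_1}.\tag{6}$$

The number $\varepsilon$ given by (6) has the sign of $S_1$. If it is positive, then $1+2/\varepsilon=4S_2/S_1$, so
$$\varepsilon(2h-1)<2\iff h<2S_2/S_1.\tag{7}$$
Taking $h=\lfloor\frac12(l_i^2+1)\rfloor$ and $h=2k_j^2$ shows that the inequalities of Lemma 3 are then exactly those of condition (b).

## 5. The conditions are necessary

Let $\mathfrak n$ be defined by a solution $A,B$ of (2) and (3), and split it by Lemma 1.

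**Suppose that $\varepsilon>0$.** Then $W=0$ by Lemma 2, and every $B$-path has two vertices by Lemma 3. So $V$ is a sum of paths of the kind just considered. The pencil is subsingular, with reduced elementary divisors $x^{l_1},\dots,x^{l_{u'}}$ and $u''$ copies of $y$.

By (6), $S_1>0$. Hence some $l_i>1$ or $u'>u''$. So (1) holds strictly, and this labelling is the one in the theorem. Lemma 3 and (7) now give (b).

**Suppose that $\varepsilon=0$.** By Lemma 3, all $A$-paths and $B$-paths have two vertices. Together with Lemma 2, this shows that all $l_i$ and $n_j$ equal $1$.

Fix $a\in\mathbb R$ and put $m=\#\{i:a_i=a\}$. A rotation
$$(A,B)\mapsto(A\cos\theta+B\sin\theta,\ -A\sin\theta+B\cos\theta)$$
leaves $P$ unchanged. Since $\varepsilon=0$, it preserves (2) and (3). So we may assume that the linear form $x+ay$ for the given pencil corresponds to a multiple of $x$ for the pencil $xA+yB$.

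Apply Lemma 1 to this rotated pair. There are exactly $m$ $A$-paths. Let $m'$ be the number of $B$-paths, and let $A_W,B_W$ be the restrictions to $W$. Counting the degrees of the reduced elementary divisors gives
$$u+2w=m+m'+\tfrac12\dim W.$$
Since $P=2$ on $W$, we have $|A_W|^2+|B_W|^2=\dim W$. So by (3) and (5),
$$0=|A|^2-|B|^2=2m-2m'+2|A_W|^2-\dim W.$$
Eliminating $m'$ yields
$$2m+|A_W|^2=u+2w.\tag{8}$$

In the generic case $W\ne0$, since otherwise every elementary divisor would be $x$ or $y$. Then $A_W\ne0$, and (8) gives (ii).

In the subsingular case, (1) gives $u'\ge u''$, because all $l_i=1$. If $u>0$, then (8) with $a=a_1$ gives $2u'\le u$. So $u'=u''$, which is also true if $u=0$. Thus $S_1=0$, and (a) holds. ∎

## 6. The conditions are sufficient

By (K) and Section 2, it suffices to construct a solution of (2) and (3) whose pencil has the given invariants, up to a linear change of $x,y$.

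**Case (B).** Change variables so that the reduced elementary divisors are $x^{l_1},\dots,x^{l_{u'}}$ and $u''$ copies of $y$. Take one path for each of these divisors and one for each minimal index, and define $\varepsilon$ by (6).

Under (a), $\varepsilon=0$ and all $l_i=1$. Under (b), $\varepsilon>0$ and (7) applies. In both cases Lemma 3 provides positive weights satisfying (2). The orthogonal sum of the paths satisfies (3) by (6).

**Case (A).** Let $\zeta$ run through the nonempty list $a_1,\dots,a_u,\ \mu_1+\mathrm i\nu_1,\dots,\mu_w+\mathrm i\nu_w$, with repetitions. Put $\mathbb K_\zeta=\mathbb R$ for real $\zeta$ and $\mathbb K_\zeta=\mathbb C$ otherwise, and let $d_\zeta=\dim_{\mathbb R}\mathbb K_\zeta$. For $z\in\mathbb K_\zeta$, define a skew-symmetric operator on the real Euclidean space $\mathbb K_\zeta^2$ by
$$T(z)(\xi,\eta)=(-\bar z\eta,\ z\xi).$$
Then $T(z)^2=-|z|^2$ and $T(z)\cdot T(z')=d_\zeta\operatorname{Re}(\bar zz')$.

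Let $s\in\mathbb R$ and $r>0$ be parameters. On $\mathbb K_\zeta^2$ put
$$A=\sqrt{2/\rho_\zeta}\;T(r),\qquad B=\sqrt{2/\rho_\zeta}\;T(\zeta-s),\qquad\text{where }\ \rho_\zeta=r^2+|\zeta-s|^2.$$
On this block $P=2$, so (2) holds with $\varepsilon=0$. Its pencil is a multiple of $T(x'+\zeta y)$, where $x'=rx-sy$. It therefore has the single reduced elementary divisor $x'+a_iy$ or $(x'+\mu_jy)^2+(\nu_jy)^2$.

Take the orthogonal sum of these blocks and of the odd paths with $2k_j+1$ vertices that Lemma 3 provides for $\varepsilon=0$. The sum satisfies (2), and by (i) it has the required invariants in the variables $x',y$. It remains to choose $s,r$ so that (3) holds.

Put
$$F(s,r)=\prod_\zeta(\rho_\zeta/r)^{d_\zeta}.$$
By (5), the odd paths contribute nothing to (3). Hence
$$A\cdot B=\sum_\zeta 2d_\zeta\,\frac{r(\operatorname{Re}\zeta-s)}{\rho_\zeta}=-r\,\frac{\partial\log F}{\partial s},$$
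$$|A|^2-|B|^2=\sum_\zeta2d_\zeta\,\frac{r^2-|\zeta-s|^2}{\rho_\zeta}=2r\,\frac{\partial\log F}{\partial r}.$$
So any critical point of $F$ in the half-plane $r>0$ will do.

Since $\rho_\zeta/r\ge\sqrt{\rho_\zeta}$, we have $F\to\infty$ as $s^2+r^2\to\infty$. Now let $(s,r)$ tend to a boundary point $(a,0)$, and put $m=\#\{i:a_i=a\}$. The $m$ numbers $\rho_\zeta$ with $\zeta=a$ are at least $r^2$, and the others stay bounded away from zero. Thus, for some constant $\kappa>0$,
$$F\ge \kappa\,r^{2m-u-2w},$$
which tends to infinity by (ii). Therefore $F$ attains a minimum in the open half-plane, and (3) holds there. This completes the proof of the theorem. ∎
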